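\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem*{thmintro}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\cS{\mathcal{S}}
\def\one{\mathbf{1}}

\begin{document}
\title{Walks in the orthant: arbitrary steps, generic weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the nature of the generating series of walks in the orthant, counted by starting point, end point and length, for every finite step set in every dimension, when the weights are generic. This series is either holonomic or differentially transcendental. It is holonomic exactly when the step set is assembled, in an explicit way, from the ballot problems of Bertrand, MacMahon and Kreweras.
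\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

For walks with small steps in the quarter plane, it is known which generating series satisfy differential equations. The present paper treats this question for steps of any size in any dimension. A \emph{model} is a finite family $\cS$ of vectors of $\Z^d$, called steps; repetitions are allowed. Each step $s$ has a weight $w_s\geq0$, and the weight of a walk is the product of the weights of its steps. Let $g_w(p,q;n)$ be the total weight of the walks of length $n$ from $p$ to $q$ that stay in $\N^d$, where $\N=\Z_{\geq 0}$. We study
$$G_w(u,x,t)=\sum_{p,q\in\N^d}\ \sum_{n\geq0}g_w(p,q;n)\,u^px^qt^n .$$
A series is \emph{holonomic} (resp.\ \emph{differentially algebraic}) if it satisfies, in each of its variables, a nontrivial linear (resp.\ polynomial) differential equation with rational function coefficients. A series that is not differentially algebraic is called \emph{differentially transcendental}.

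Let us recall what is known. Most results concern the series $G_w(0,x,t)$ of walks starting at the origin. For small steps in the quarter plane, the classification was initiated by Bousquet-M\'elou and Mishna \cite{BMM}. Holonomy is governed by the finiteness of a group of birational maps, see \cite{KR,DER}. Differential algebraicity was settled by Bernardi, Bousquet-M\'elou and Raschel \cite{BBMR} and by Dreyfus, Hardouin, Roques and Singer \cite{DHRS1,DHRS0,HS}.

Beyond this case the results are partial. For large steps, Fayolle and Raschel \cite{FRbig} outlined an analytic approach. Bostan, Bousquet-M\'elou and Melczer \cite{BBM} solved many such models and proved that many others are not holonomic; see also \cite{BP}. In dimension three, models with few steps or with a Hadamard structure are studied in \cite{BBKM,BPRT}, and finite groups in \cite{EHR}. The paper \cite{BPRT} asks whether the three-dimensional Kreweras model is nonholonomic although its group is finite. Biroli \cite{Bir} recently obtained a transcendental equation for the critical exponent of this model.

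To state our result, we view the $d$ coordinates as functions $\cS\to\Z$. Two coordinates $\alpha,\beta$ are \emph{comparable} if, for some integers $a,b\geq0$ not both zero, the function $a\alpha-b\beta$ is everywhere $\geq0$ or everywhere $\leq0$. A \emph{block} is a family of coordinates of one of the following three kinds, where the $A_i$ are disjoint nonempty subsets of $\cS$ and the $c_i$ are positive integers:
\begin{itemize}
\item (Bertrand) a single, arbitrary coordinate;
\item (MacMahon) the coordinates $c_i(\one_{A_{i-1}}-\one_{A_i})$ for $1\leq i\leq k$;
\item (Kreweras) the coordinates $\epsilon c_i(\one_{A_0}-\one_{A_i})$ for $i=1,2$, with $\epsilon=\pm1$.
\end{itemize}
The \emph{support} of a block is the set of steps at which one of its coordinates is nonzero. Two blocks are \emph{nested} if the coordinates of one of them are constant on the support of the other. We call a model \emph{classical} if every family of pairwise incomparable coordinates can be partitioned into pairwise nested blocks.

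\begin{thmintro}
For every $d\geq1$ and every model $\cS$ in $\Z^d$, the following are equivalent:
\begin{enumerate}
\item $\cS$ is classical;
\item $G_w$ is holonomic for all weights $w$;
\item $G_w$ is differentially algebraic for some weights $w$ that are algebraically independent over $\Q$.
\end{enumerate}
\end{thmintro}

Thus every model that is not classical is differentially transcendental for almost all weights. No nondegeneracy assumption is made on the steps. Two parts of the result hold for \emph{all} positive weights. In the quarter plane, an infinite group forces differential transcendence whatever the size of the steps, as soon as the coordinates are incomparable (Theorem~\ref{thm:plane}). For ballot problems given by a connected graph, the classification does not depend on the weights (Corollary~\ref{cor:ballot}). In particular, the series $G_w$ of the unweighted three-dimensional Kreweras model is differentially transcendental.

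The theorem has two limits. It does not list the special weights for which a nonclassical model becomes solvable, as the steps $(\pm1,\pm1)$ do for equal weights. And the starting point has to be free: the series of walks from one given point may be simpler than $G_w$, so the question of \cite{BPRT} is not settled here for walks from the origin.

Our strategy is to reduce a nonclassical model to a minimal one by deleting steps and coordinates. For two coordinates we follow the plan of \cite{DHRS0}: we continue a section of the series by means of a first order difference equation, and we look at its poles along an orbit. With large steps the kernel curve has high genus and in general no useful automorphism. We show that a scalar equation survives on its positive real locus. The remaining minimal models are ballot problems on graphs. The hardest ones have a finite group. For these we prove that the eigenvalues of a spherical triangle come extremely close to rational numbers without reaching them, which no algebraic differential equation allows.

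The paper is organized as follows. Section~\ref{sec1} introduces submodels and shows that classical models are holonomic. Section~\ref{sec2} contains the criteria for differential transcendence. Section~\ref{sec3} treats pairs of coordinates and Section~\ref{sec4} treats graphs. The Main Theorem is proved in Section~\ref{sec5}.

\section{Weighted walks in the orthant: submodels and classical models}\label{sec1}

\subsection{Differential algebraicity and submodels}

We say that $f$ has \emph{size at most $N$} for a derivation $\partial$ if $P(f,\partial f,\dots,\partial^Nf)=0$ for a nonzero polynomial $P$ of degree at most $N$ with \emph{constant} coefficients. We use two standard facts.
\begin{itemize}
\item[(D1)] A series or an analytic function is differentially algebraic if and only if its partial derivatives of all orders generate a field of finite transcendence degree over $\C$. This property is preserved by sums, products, derivations, and algebraic or exponential changes of variables. It implies finite size for every vector field with polynomial coefficients.
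\item[(D2)] Having size at most $N$ means that a fixed finite list of monomials is linearly dependent over $\C$. It is therefore preserved when $f$ or $\partial$ is multiplied by a nonzero constant, and when variables killed by $\partial$ are specialized. It also passes to limits, provided that all the $\partial^jf$ converge, coefficientwise or pointwise.
\end{itemize}
We call a model \emph{tame} if $G_w$ is differentially algebraic for all weights. This depends only on the set of vectors that occur in $\cS$.

\begin{lem}\label{lem:tame}
Condition (3) of the Main Theorem implies that $\cS$ is tame. A tame model remains tame when steps are deleted. For given weights, differential algebraicity is preserved when a coordinate is deleted, when a coordinate is divided by a positive common factor of its values, and when $\cS$ is replaced by $-\cS$.
\end{lem}

\begin{proof}
The condition that $G_w$ has size at most $N$ in a given variable is the vanishing of the maximal minors of a matrix with entries in $\Z[w]$. If it holds at an algebraically independent point, it holds everywhere.

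Deleting a step amounts to giving it weight $0$. Deleting the last coordinate replaces $G_w$ by the coefficientwise limit of $(1-u_d)G_w|_{x_d=1}$ as $u_d\to1$, so (D2) applies. Multiplying the last coordinate by $c$ replaces $u_d,x_d$ by $u_d^c,x_d^c$ and multiplies the series by $\sum_{i<c}(u_dx_d)^i$. Reversing the steps exchanges $u$ and $x$.
\end{proof}

\subsection{Classical models are holonomic}

This subsection combines known methods. Nesting is a case of the Hadamard construction of \cite{BBKM}, and comparable coordinates correspond to the ordered claims of \cite{BBRW}.

Call an array indexed by $\Z^r$ holonomic if its restriction to each orthant has a holonomic generating series. By Lipshitz's theorems \cite{Lip1,Lip2}, the coefficients of an algebraic series form a holonomic array. Moreover, holonomic arrays are closed under sums, pointwise products, integral affine substitutions, restriction to sets defined by integral linear inequalities, and summations with finitely many nonzero terms.

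\begin{prop}\label{prop:holo}
Let $N(p,k)$ be the number of walks in $\N^d$ that start at $p$ and use each step $s$ exactly $k_s$ times. If $\cS$ is classical, then $N$ is holonomic. Hence $G_w$ is holonomic for all $w$.
\end{prop}

\begin{proof}
We first treat a single block on its support.

\emph{Bertrand blocks.} Factor $1-\sum_sz_sx^{s}=K_+(x)K_-(1/x)$, where $K_\pm$ are series in the $z_s$ with polynomial coefficients and constant term $1$, and $K_-(0)=1$. These series are algebraic \cite{Ges}. Cutting a walk at its minimum gives $1/\big((1-ux)K_+(x)K_-(u)\big)$ for the generating series.

For the other two kinds we may assume that $c_i=1$ and that each $A_i$ is one step. Indeed, the general case follows by replacing $p_i$ by $\lfloor p_i/c_i\rfloor$ and multiplying by multinomial coefficients.

\emph{MacMahon blocks.} By the reflection principle \cite{GZ}, $N$ is a signed sum of $(k+1)!$ multinomial coefficients with affine arguments.

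\emph{Kreweras blocks.} We follow \cite{BM,BMM}. Up to time reversal the steps are $(1,1)$, $(-1,0)$, $(0,-1)$, and the numbers of steps are affine functions of $p,q,n$. Take all weights equal to $1$ and write $x,y$ for the end point variables. Put $z=1/(xy)$, $K=1-t(1/x+1/y+1/z)$, $M=xyG$ and $V=xy/((1-u_1x)(1-u_2y))$. Then
$$KM(x,y)=V(x,y)-R_1(x)-R_2(y),\qquad R_1=txG|_{y=0},\quad R_2=tyG|_{x=0}.$$
Since $K$ is symmetric in $x,y,z$,
$$M(x,y)-M(z,y)+M(z,x)=\frac{V(x,y)-V(z,y)+V(z,x)}{K}-\frac{R_1(x)+R_2(x)}{K}.$$
Extract the coefficient of $y^0$. On the left only negative powers of $x$ remain. On the right we get $E-(R_1+R_2)\Delta^{-1/2}$, where $E$ has a holonomic array and $\Delta=(1-t/x)^2-4t^2x$. Factor $\Delta=\Delta_+(x)\Delta_-(1/x)$ as above. Then $(R_1+R_2)\Delta_+^{-1/2}$ is the positive part in $x$ of $\Delta_-^{1/2}E$, so $R_1+R_2$ is holonomic.

Reflecting a walk after its first visit to the diagonal shows that only walks avoiding the diagonal contribute to $R_1(x)-R_2(x)$. On each side of the diagonal these form a MacMahon model. Hence $R_1$, $R_2$ and $G$ are holonomic.

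We now argue by induction on $d$. For $d=0$, $N$ is a multinomial coefficient, and $d=1$ has been treated.

\emph{Two coordinates are comparable}, say $a\alpha_1-b\alpha_2\geq0$. If $b=0$, the first constraint is void. If $a=0$, the second one need only be checked at the end point. Otherwise $ap_1-bp_2$ is nondecreasing along the walk. While it is negative, the first constraint implies the second, and afterwards the second implies the first. Cutting at the step where it becomes nonnegative expresses $N$, by the operations above, in terms of two classical models of dimension $d-1$.

\emph{No two coordinates are comparable.} Then each coordinate takes both signs. Choose a block $B$ with a support of minimal cardinality. We claim that every other block $B'$ is constant on this support. If not, $B$ is constant on the support of $B'$. If this constant were zero, the supports would be disjoint and $B'$ would vanish on the support of $B$. If it were nonzero, $B'$ would have a smaller support. This proves the claim.

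Consequently $N$ is the product of the array of $B$ on its support and of the array of the model obtained by deleting $B$ and merging its support into one step. The latter model is classical.
\end{proof}

\section{Differential transcendence criteria}\label{sec2}

\subsection{Poles along an orbit}

The first criterion is a variant of H\"older's argument \cite{Hol} and of the pole criterion of \cite{DHRS0}. It does not require a derivation commuting with the shift.

\begin{lem}\label{lem:holder}
Let $\sigma$ be an analytic diffeomorphism of $\R$, let $\partial$ be a nowhere vanishing analytic vector field, and let $s_n=\sigma^n(s_0)$. Let $F\supsetneq\C$ be a field of meromorphic functions on $\R$, stable under $\partial$ and under composition with $\sigma$. Assume that each nonzero element of $F$ has a zero or a pole at $s_n$ for only finitely many $n$.

Let $f$ be meromorphic on $\R$ with $f\circ\sigma=mf+h$, where $m,h\in F$ and $m$ has no zero or pole. If $f$ is regular at $s_n$ for $n\ll0$ and has a pole at $s_n$ for $n\gg0$, then $f,\partial f,\partial^2f,\dots$ are algebraically independent over $F$.
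\end{lem}

\begin{proof}
Otherwise take $r$ minimal such that the entries of $\mathbf f=(f,\dots,\partial^rf)$ are dependent. Their relations are the multiples of one polynomial $P\in F[X_0,\dots,X_r]$. Let $P_D,P_{D-1},\dots$ be its homogeneous parts, where $D=\deg P$.

Choose $n\ll0\ll n+k$ so that the nonzero coefficients of $P$ have no zero or pole at $s_n$ and $s_{n+k}$. Put $\varphi=\sigma^k$. Then $f\circ\varphi=Mf+H$, where $M,H\in F$, the function $M$ has no zero or pole, and $H$ has a pole of some order $e\geq1$ at $s_n$. Differentiating gives $\mathbf f\circ\varphi=\Lambda\mathbf f+\eta$ with entries in $F$. Here $\Lambda$ is triangular, regular and invertible at $s_n$, and $\eta_j$ has a pole of order $e+j$ at $s_n$.

Let $P^\varphi$ be obtained by composing the coefficients of $P$ with $\varphi$. Then $P^\varphi(\Lambda X+\eta)=cP(X)$ for some $c\in F$. The part of degree $D$ shows that $c$ is regular at $s_n$. The part of degree $D-1$ then shows that $\sum_j\eta_j\,\partial P_D^\varphi/\partial X_j$ has coefficients regular at $s_n$. But the largest $j$ with $\partial P_D/\partial X_j\neq0$ contributes a pole of order $e+j$ that no other term can cancel.
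\end{proof}

\subsection{Poles and exponents of the coefficients}

The next lemma goes back to Hurwitz \cite{Hur} and Ostrowski \cite{Ost}. We prove the form that we need.

\begin{lem}\label{lem:hurwitz}
\begin{enumerate}
\item If $f\in\C(z)[[v_1,\dots,v_m]]$ has finite size for $d/dz$, then the poles of all its coefficients lie in one finite set.
\item Let $f=\sum_{\mu\in\Lambda}c_\mu(s)e^{-\mu s}$ be a formal series, where $\Lambda$ is a sequence of positive reals tending to infinity and the $c_\mu$ are nonzero polynomials. Assume that $f$ has finite size for $d/ds$. Then there are reals $\omega_1,\dots,\omega_r$ and $C$ such that each $\mu\in\Lambda$ can be written $\sum k_i\omega_i$ with $k_i\in\Z$ and $\sum|k_i|\leq C\mu$.
\end{enumerate}
\end{lem}

\begin{proof}
In (1), order the exponents by a graded monomial order. In both cases take an equation $P$ of minimal degree $D$. Then the series $\frac{\partial P}{\partial X_j}(f,\partial f,\dots)$ are not all zero. Let $\kappa$ be the smallest exponent occurring in them, let $\ell_j$ be their coefficients at this exponent, and put $L=\sum\ell_j\partial^j\neq0$. For an exponent $k>\kappa$, let $f_k$ be the term of $f$ of exponent $k$ and $f_{<k}$ the sum of the earlier terms. Taylor's formula shows that the coefficient of $Lf_k$ is minus the coefficient at the exponent $k+\kappa$ of $P(f_{<k},\partial f_{<k},\dots)$.

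In (1), a pole of $f_k$ that is not a pole of an earlier term must therefore be a pole of some $\ell_j$ or a zero of the leading coefficient of $L$.

In (2), the coefficient of degree $\deg c_\mu+\max\deg\ell_j$ in $e^{\mu s}L(c_\mu e^{-\mu s})$ is the leading coefficient of $c_\mu$ times a fixed nonzero polynomial in $\mu$. So there is $M\geq\kappa+2$ such that, for $\mu>M$ in $\Lambda$, the number $\mu+\kappa$ is a sum of at most $D$ elements of $\Lambda$ smaller than $\mu$. Take for the $\omega_i$ the number $\kappa$ and the elements of $\Lambda$ up to $M$.

We show by induction that $\sum|k_i|\leq C(\mu-\kappa-1)$ can be achieved for $\mu>M$. If no summand exceeds $M$, or if at least two do, the bound follows as soon as $C\geq D+1$. If exactly one summand $\mu_1$ exceeds $M$, then $\mu-\mu_1$ belongs to a fixed finite set of positive numbers, and it suffices that $C(\mu-\mu_1)\geq D+1$.
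\end{proof}

\begin{cor}\label{cor:bounded}
Assume that the steps are nonzero, that a combination with positive coefficients of all the steps vanishes, and that a combination with positive coefficients of all the coordinates vanishes. Then the model is not tame.
\end{cor}

\begin{proof}
Take positive weights. A walk from $p$ stays in a finite set, so $G_w\in\C(t)[[u,x]]$. Let $X_p$ be the strongly connected component of $p$ in the graph of allowed moves, and let $\rho_p$ be its Perron eigenvalue. If $\rho_p>0$, the coefficient of $u^px^p$ has a pole at $1/\rho_p$.

There are unconstrained closed walks of arbitrarily large diameter. Hence, for $p'=p+(c,\dots,c)$ with $c$ large, a translate of $X_p$ is a proper subgraph of $X_{p'}$, and $\rho_{p'}>\rho_p$. This gives infinitely many poles, and Lemma~\ref{lem:hurwitz}(1) applies.
\end{proof}

\section{Two coordinates: kernel curve, functional equation and analytic continuation}\label{sec3}

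In Sections~\ref{sec3.1} and~\ref{sec3.2} we assume that $d=2$, that the weights are positive, that the two coordinates are incomparable and that the steps span $\R^2$. The model is \emph{singular} if its steps lie in a closed half-plane bounded by a line through the origin.

Put $S(x,y)=\sum w_{i,j}x^iy^j$. In logarithmic coordinates, $S$ is strictly convex, and it is proper on every horizontal or vertical line. So there are nontrivial analytic involutions $\iota_1,\iota_2$ of $\R_{>0}^2$ that preserve $S$, the first fixing $x$ and the second fixing $y$. Put $\sigma=\iota_2\iota_1$. For small steps, $\iota_1$ and $\iota_2$ generate the usual group of the walk.

\begin{thm}\label{thm:plane}
Under these assumptions, if $G_w$ is differentially algebraic, then the model is nonsingular and $\sigma$ has finite order.
\end{thm}

\subsection{The real kernel curve}\label{sec3.1}

By Lemma~\ref{lem:tame} we may assume that the values of each coordinate have greatest common divisor $1$. Fix $t>0$ such that $\Omega=\{tS<1\}\subset\R_{>0}^2$ is nonempty, and let $\Gamma=\{tS=1\}$ be its boundary. In logarithmic coordinates $\Omega$ is convex, with recession cone $\{\xi: s\cdot\xi\leq0\text{ for all }s\in\cS\}$.

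If the model is nonsingular, $\Gamma$ is an oval. If it is singular, the recession cone is nonzero and contains no line. By incomparability it contains no nonzero vector with $\xi_1\xi_2\leq0$. After reversing the steps if necessary, its nonzero vectors thus have negative entries. Then $\Gamma$ is homeomorphic to $\R$, and $(x,y)\to(0,0)$ at both ends.

In both cases, $x$ reaches its maximum $\bar x$ on $\Gamma$ at one point $R$, and $y$ reaches its maximum $\bar y$ at one point $H$. The \emph{lower arc} (resp.\ \emph{left arc}) consists of the lower (resp.\ left) ends of the vertical (resp.\ horizontal) sections of $\Omega$. The supremum $x_*$ of $x$ on the left arc satisfies $x(H)\leq x_*<\bar x$.

Let $F$ be the field of meromorphic functions on $\Gamma$; in the singular case we also require a convergent Puiseux expansion in $x$ at each end. A nonzero element of $F$ has finitely many zeros and poles. The field $F$ is stable under $\iota_1,\iota_2$, which are algebraic, and under the nowhere vanishing vector field $\partial=xy(S_y\partial_x-S_x\partial_y)$.

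Let $\widetilde\Gamma\simeq\R$ be the universal cover of $\Gamma$, oriented counterclockwise. Choose a lift $\widetilde R$ of $R$, and let $\widetilde H$ be the next lift of $H$. Lift $\iota_1,\iota_2$ to the involutions fixing $\widetilde R,\widetilde H$ respectively. The resulting lift of $\sigma$ has no fixed point. Indeed, if $\iota_1s=\iota_2s$, this point has the same $x$ and $y$ as $s$. The image of $s$ in $\Gamma$ would then be fixed by both involutions, hence a critical point of $S$.

\subsection{Functional equation and analytic continuation}\label{sec3.2}

Fix $u$ with $x_*<1/u<\bar x$. Put $Q(x,y)=G_w((u,0),(x,y),t)$ and $E=1/(1-ux)$. The series $Q$ is dominated by $E/(1-tS)$, so it converges at each point of $\Omega$ with $ux<1$.

Let $-a$ and $-b$ be the smallest values of the two coordinates. Sorting the steps that leave the quadrant by their end point gives
\begin{equation}\label{eq:kernel}
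(1-tS)Q=E-\Phi-\Psi,\qquad \Phi=\sum_{j=1}^bA_j(x)y^{-j},\quad\Psi=\sum_{i=1}^aB_i(y)x^{-i}.
\end{equation}
Here $\Phi$ collects all the end points with negative ordinate. The $x^aA_j(x)$ are holomorphic for $|x|<1/u$, and the $B_i(y)$ for $|y|<\bar y$. The next lemma reduces these $a+b$ unknown functions to two.

\begin{lem}\label{lem:scalar}
There are $M_1,M_2,h\in F$ with the following properties.
\begin{enumerate}
\item $M_1$ and $M_2$ have no zero or pole.
\item $h$ is regular except at the two points where $x=1/u$. Near both of them, $h/M_1-(y+c(x))/(1-ux)$ is regular, for one and the same analytic function $c(x)$.
\item $M_1A_1(x)+M_2B_1(y)=h$ on the left arc, and on the part of the lower arc where $x<1/u$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $(x,Y_1(x))$ be on the lower arc. By Rouch\'e's theorem, the polynomial $y^b(1-tS(x,y))$ has exactly $b$ roots $Y_1,\dots,Y_b$ of modulus at most $Y_1$. The triangle inequality and the condition on the greatest common divisor give $|Y_k|<Y_1$ for $k\geq2$. This remains true at the extreme abscissas of $\Gamma$, where the positive root is exactly double. So $e(x,y)=\prod_{k\geq2}(y-Y_k(x))$ is analytic in $x$ on all of $x(\Gamma)$ and does not vanish on $\Gamma$.

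Let $r(x,y)$ be the remainder, of degree at most $b-2$ in $y$, in the Weierstrass division of $y^b(E-\Psi)$ by $e$. Since $|Y_k|<\bar y$, it is analytic in $x$ on $x(\Gamma)$ except for the pole of $E$. For $x<1/u$, equation \eqref{eq:kernel} shows that $e$ divides $y^b(E-\Psi)-y^b\Phi$. As $y^b\Phi$ is a polynomial in $y$ of degree $b-1$ with leading coefficient $A_1$, we get
$$y^b\Phi=eA_1(x)+r.$$

In the same way $x^a\Psi=e'B_1(y)+r'$, where $e'=\prod_{k\geq2}(x-X_k(y))$ and $r'$ is the remainder of $x^a(E-\Phi)$. Since $|X_k|<x_*<1/u$, the function $r'$ is analytic in $y$ on $y(\Gamma)$. Put
$$M_1=y^{-b}e,\qquad M_2=x^{-a}e',\qquad h=E-y^{-b}r-x^{-a}r'.$$
In the singular case the algebraic functions $X_k,Y_k$ tend to $0$ at the ends of $\Gamma$. So these three functions belong to $F$ in both cases.

Property (1) is clear. For (2), the quotient of $y^b$ by $e$ is $y+Y_2+\dots+Y_b$. Property (3) is \eqref{eq:kernel} at points of $\Gamma$ where $Q$ converges.
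\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
Suppose that $\sigma$ has infinite order on $\Gamma$. This is automatic in the singular case, where $\sigma$ is a homeomorphism of a line without fixed point. The analytic maps $\sigma^n$, for $n\neq0$, and $\iota_1\sigma^n$, for $n\in\Z$, then have countably many fixed points on $\Gamma$. Choose $u$ so that the point of the lower arc with $x=1/u$ is none of them.

By Lemma~\ref{lem:scalar}(3) on the lower arc, $A_1$ extends meromorphically to $(0,\bar x)$. Let $J\subset\widetilde\Gamma$ be the open interval that ends at $\widetilde R$ and starts at the previous lift of $R$, or at $-\infty$ in the singular case. Put $f(s)=A_1(x(s))$ on $J$.

Suppose that $\sigma s$ lies just before $\widetilde R$. Then $\iota_1s=\iota_2\sigma s$ lies over the left arc, after $\widetilde H$ and before any further lift of $R$. Hence $s\in J$. Apply Lemma~\ref{lem:scalar}(3) at $\sigma s$ and at $\iota_1s$, which have the same ordinate, and eliminate $B_1$:
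\begin{equation}\label{eq:diff}
\frac{h(\sigma s)-M_1(\sigma s)f(\sigma s)}{M_2(\sigma s)}=\frac{h(\iota_1s)-M_1(\iota_1s)f(s)}{M_2(\iota_1s)}.
\end{equation}
By analyticity this holds on the nonempty interval $J\cap\sigma^{-1}J$. As $\sigma$ has no fixed point, \eqref{eq:diff} extends $f$ meromorphically to $\widetilde\Gamma$. It is an equation of the form required in Lemma~\ref{lem:holder}.

Let $s_0\in J$ be the point of the lower arc with $x=1/u$, and let $s_n=\sigma^ns_0$. By the choice of $u$, the function $h$ is regular at $s_n$ and at $\iota_1s_n$ for $n\neq0$. Near $s_{-1}$, the left side of \eqref{eq:diff} equals $B_1(y(\sigma s))$, which is regular. So $f$ is regular at $s_{-1}$, and hence at $s_n$ for all $n<0$.

Near $s_0$, the function $f-h/M_1$ is regular. By Lemma~\ref{lem:scalar}(2), the right side of \eqref{eq:diff} is therefore, up to a regular function,
$$\frac{M_1(\iota_1s)}{M_2(\iota_1s)}\cdot\frac{y(\iota_1s)-y(s)}{1-ux(s)},$$
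which has a pole at $s_0$. So $f$ has a pole at $s_1$, and hence at $s_n$ for all $n>0$.

By Lemma~\ref{lem:holder}, $A_1$ is differentially transcendental. But $A_1=t\sum_{j<0}w_{i,j}x^i[y^{-1-j}]Q$ is differentially algebraic by (D1) and (D2), a contradiction.

Thus the model is nonsingular and $\sigma$ has finite order on every level curve of $S$. Some power $\sigma^N$ is the identity on uncountably many of them, and hence everywhere.
\end{proof}

\subsection{Application to tame models}

Two coordinates are \emph{linked} if they have the form $c(\one_A-\one_C)$ and $c'(\one_B-\one_C)$, where $A,B,C$ are disjoint and nonempty and $c,c'$ are nonzero integers of any sign. Two coordinates are nested if they are nested as Bertrand blocks.

Consider a nonsingular planar model with coordinates $\alpha,\beta$. Let $p_s$ be the value of the monomial of $s$ at the minimum of $S$, normalized so that $\sum p_s=1$. Then $\sum p_ss=0$. The differentials of $\iota_1,\iota_2$ at the minimum are reflections for the Hessian of $S$. So the differential of $\sigma$ is a rotation by $\pm2\theta$, where $0<\theta<\pi$ and
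\begin{equation}\label{eq:angle}
\cos^2\theta=\frac{(\sum p\,\alpha\beta)^2}{\sum p\,\alpha^2\ \sum p\,\beta^2}.
\end{equation}
For small steps this angle is used in \cite{FRzero}, and the opposite limit $t\to0$ is used in \cite{EHR}. The next proof compares the two.

\begin{lem}\label{lem:three}
Consider a nonsingular planar model with three steps for which $\sigma$ has finite order. Then some step lies on an axis, and the coordinates are nested or linked.
\end{lem}

\begin{proof}
Write $s_k=(\alpha_k,\beta_k)$ and $\ell_k=s_k\cdot\xi$, where $\xi=(\log x,\log y)$. On each vertical line, $\max_{\beta_k\neq0}\ell_k$ is convex and piecewise linear with nonzero slopes. Let $\tau_1$ be the involution that exchanges the two points where it takes a given value. Define $\tau_2$ in the same way on horizontal lines, and put $\tau=\tau_2\tau_1$.

These maps are Lipschitz and homogeneous. The logarithm of a finite sum of exponentials is at bounded distance from the largest exponent, so $\iota_i-\tau_i$ is bounded. Hence $\sigma^N=\mathrm{id}$ implies $\tau^N=\mathrm{id}$.

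Conversely, if $\tau^k$ fixes a nonzero vector, then $\sigma^k=\mathrm{id}$. Indeed, identify the large level curves of $S$ with the circle of directions. On them $\sigma$ converges uniformly to the map induced by $\tau$, so the rotation number of $\sigma^k$ tends to $0$. It lies in $\frac1N\Z/\Z$, so it is eventually $0$. A circle map of finite order with rotation number $0$ is the identity.

Let $V_{ij}$ be the point where $\ell_i=\ell_j=1$; the third form is negative there. If $\alpha_i\alpha_j<0$ and $\beta_i\beta_j<0$, then $\tau_1$ and $\tau_2$ both fix $V_{ij}$. This would give $\sigma=\mathrm{id}$, contrary to $0<\theta<\pi$. So there is no such pair $i,j$.

\emph{First case: some coordinate, say $\alpha$, never vanishes.} We may assume $\alpha_1\alpha_2>0>\alpha_1\alpha_3$. Then $\beta_1\beta_3\geq0$ and $\beta_2\beta_3\geq0$, so $\beta_3=0$ because $\beta$ takes both signs. Now $\tau_2$ fixes $V_{13}$ and $V_{23}$, and $\tau_1$ exchanges them. Hence $\sigma^2=\mathrm{id}$ and $\theta=\pi/2$. This gives $0=\sum p\,\alpha\beta=p_1\beta_1(\alpha_1-\alpha_2)$, so $\alpha$ is constant on the support of $\beta$.

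\emph{Second case: $\alpha_2=\beta_1=0$, after renumbering.} Then $\tau$ permutes the three points $V_{ij}$ cyclically. Hence $\sigma^3=\tau^3=\mathrm{id}$ and $\cos^2\theta=1/4$. By \eqref{eq:angle},
$$(1+p_3/p_1)(1+p_3/p_2)=4.$$
Describe $\xi$ by the numbers $v_k=\max_j\ell_j-\ell_k$. Both involutions preserve $\sum p_kv_k=\max_j\ell_j$. The point $v=(1,0,1)$ is fixed by $\tau_2$, and
$$(1,0,1)\ \overset{\tau_1}{\longmapsto}\ (1,p_3/p_2,0)\ \overset{\tau_2}{\longmapsto}\ (0,p_3/p_2,p_1/p_3).$$
Since $\tau_1\tau_2\tau_1=\tau_2\tau_1\tau_2$, the last point is fixed by $\tau_1$, which means that $p_3^2=p_1p_2$. The two relations force $p_1=p_2=p_3$. So $\alpha_1=-\alpha_3$ and $\beta_2=-\beta_3$, and the coordinates are linked.
\end{proof}

\begin{prop}\label{prop:pairs}
In a tame model, two incomparable coordinates $\alpha,\beta$ are nested or linked.
\end{prop}

\begin{proof}
Let $\cS'$ be the set of nonzero values of $(\alpha,\beta)$. It is a tame planar model. If it were singular, it would lie in a half-plane $a\alpha+b\beta\geq0$ with $ab>0$. As $\alpha$ and $\beta$ take both signs, it would contain two steps $(i,-j)$ and $(-k,l)$ with $i,j,k,l>0$. These two steps do not form a tame model: apply Corollary~\ref{cor:bounded} if they are collinear, and Theorem~\ref{thm:plane} if they are not.

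So $\cS'$ is nonsingular, and $\sigma$ has finite order for all positive weights. Let $L$ be the space of real vectors $p$ with $\sum p_ss=0$. On the positive part of $L$, the angle $\theta$ varies continuously in $\pi\Q$. So the ratio \eqref{eq:angle} is constant.

Suppose that this constant is nonzero. By unique factorization, the three linear forms in \eqref{eq:angle} are proportional on $L$. Hence there is a pencil of conics through all the points of $\cS'\cup\{0\}$. If these conics had a common line, all of these points but one would lie on it. This is impossible, since $0$ is interior to the convex hull of $\cS'$. By B\'ezout's theorem $\cS'$ has three elements, and Lemma~\ref{lem:three} applies.

Suppose that the constant is zero. Then $\alpha\beta=a\alpha+b\beta$ on $\cS'$ for some reals $a,b$. If $ab=0$, the coordinates are nested. If $ab\neq0$, this equation defines an irreducible conic that meets the axes only at $0$. No step lies on an axis, and no two steps are collinear with $0$. By Carath\'eodory's theorem, three of the steps form a nonsingular model. It is tame, which contradicts Theorem~\ref{thm:plane} and Lemma~\ref{lem:three}.
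\end{proof}

\section{Ballot problems on graphs}\label{sec4}

The \emph{ballot model} of a simple oriented graph has one step for each vertex, and one coordinate $\one_{\{i\}}-\one_{\{j\}}$ for each edge $i\to j$. The vertices are candidates, and the edge says that $j$ never overtakes $i$, who has a given head start. The aim of this section is the following result.

\begin{prop}\label{prop:graphs}
The ballot models of the following graphs are not tame: the directed cycles, the transitive triangle, and the oriented trees with three edges other than the directed path.
\end{prop}

Directed cycles are covered by Corollary~\ref{cor:bounded}.

\subsection{The transitive triangle}

The edges are $1\to2$, $2\to3$ and $1\to3$. We take weights $1/3$. The number $N=p_1+p_2-p_3$ is constant along a walk. So the coefficients of $G_w$ in $u,x$ are the Green functions $g_N(p,q)$ of the quadrant walk with steps $(1,0),(-1,1),(0,-1)$, killed on the finite set $Z=\{p\in\N^2:p_1+p_2<N\}$. In terms of the Green function $g=g_0$, viewed as a matrix,
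\begin{equation}\label{eq:schur}
g_N(p,q)=g(p,q)-g(p,Z)\,g(Z,Z)^{-1}g(Z,q).
\end{equation}

Put $t=1/(1+\varepsilon)$ and $h(p)=(p_1+1)(p_2+1)(p_1+p_2+2)$. The function $h$ is harmonic for the quadrant walk. We claim that
\begin{equation}\label{eq:log}
g(p,q)=A_{p,q}(\varepsilon)+B_{p,q}(\varepsilon)\log\varepsilon,\qquad B_{p,q}=\kappa\, h(p)h(q)\varepsilon^3+O(\varepsilon^4),
\end{equation}
with $A_{p,q},B_{p,q}$ analytic at $0$ and $\kappa\neq0$.

Indeed, the reflection principle gives $g(p,q)=\frac16\int a_p\overline{a_q}/(1-tS)$. The integral is over the compact torus $x_1x_2x_3=1$, with $S=(x_1+x_2+x_3)/3$, and $a_p$ is the alternant with exponents $(p_1+p_2+2,p_2+1,0)$. The function $1-S$ vanishes only at the identity, where its Hessian is positive definite. At that point, the leading term of $a_p$ is $h(p)$ times a fixed cubic form. By the holomorphic Morse lemma, we may deform a neighbourhood of the identity into a real disc on which $1-S=\eta_1^2+\eta_2^2$. Up to a function analytic in $\varepsilon$, the integral becomes $(1+\varepsilon)\int_0^{r_0}\phi(r)\,dr/(\varepsilon+r)$. Here $\phi$ is analytic, with leading term a fixed positive multiple of $h(p)h(q)r^3$. This proves \eqref{eq:log}.

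Suppose that $G_w$ has finite size for $d/d\varepsilon$. Continue its coefficients $k$ times around $\varepsilon=0$, put $\varepsilon=k^{-1/3}z$, and let $k\to\infty$. Then $g(p,q)$ tends to $\bar g(p,q)+Xh(p)h(q)$, where $X=2\pi i\kappa z^3$ and $\bar g$ is the value of $g$ at $t=1$. The matrix $\bar g(Z,Z)$ is invertible, being the Green matrix of the transient chain of the successive visits to $Z$. By \eqref{eq:schur} and the formula for the inverse of a rank one perturbation, $g_N(p,q)$ tends to
\begin{equation}\label{eq:limit}
\bar g_N(p,q)+\frac{X\,h_N(p)h_N^*(q)}{1+C_NX},\qquad C_N=h_Z^{T}\,\bar g(Z,Z)^{-1}h_Z.
\end{equation}
Here $h_Z$ is the restriction of $h$ to $Z$, and
$$h_N(p)=h(p)-\bar g(p,Z)\bar g(Z,Z)^{-1}h_Z,\qquad h_N^*(q)=h(q)-h_Z^T\bar g(Z,Z)^{-1}\bar g(Z,q).$$

First and last visit decompositions give $\bar g(p,q)\leq\min(\bar g(p,p),\bar g(q,q))$. So $h_N(p)$ and $h_N^*(q)$ are positive for $p,q$ far enough from $Z$.

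Let $m=\bar g(Z,Z)^{-1}h_Z$, for $N\geq 1$. By the last visit decomposition, $m(p)/h(p)$ is the probability that the $h$-transformed walk from $p\in Z$ never returns to $Z$. So $m\geq0$, and $m$ is supported on $p_1+p_2=N-1$, where $h\geq N$. Therefore
$$C_N=\sum_Zhm\geq N\sum_Zm\geq N\,\frac{\bar g(0,Z)m}{\bar g(0,0)}=\frac{Nh(0)}{\bar g(0,0)}.$$
Thus the rational functions \eqref{eq:limit} of $z$ have infinitely many poles altogether. By (D2) they are the coefficients of a series of finite size for $d/dz$. This contradicts Lemma~\ref{lem:hurwitz}(1).

\subsection{Trees: reduction to eigenvalues}

Consider a tree on $\{1,2,3,4\}$ other than the directed path, with weights $1/4$. We identify $\R^3$ with the Euclidean space $\{\xi\in\R^4:\sum\xi_i=0\}$, the coordinate of the edge $i\to j$ being $\xi_i-\xi_j$. The walk is then centred and isotropic, and the orthant becomes the cone over a spherical triangle $T$.

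Let $\lambda_j$ be the Dirichlet eigenvalues of $T$, let $m_j$ be real orthonormal eigenfunctions, and put $\mu_j=\sqrt{\lambda_j+1/4}$. The role of $\lambda_1$ in the asymptotics of walks is known from \cite{DW,BPRT}. With a free starting point, the whole spectrum appears.

\begin{lem}\label{lem:exponents}
If $G_w$ is differentially algebraic, then the numbers $\mu_j\notin\frac52+\N$ satisfy the conclusion of Lemma~\ref{lem:hurwitz}(2).
\end{lem}

\begin{proof}
Let $a,b\in\R_{>0}^3$, viewed as linear forms that are positive on the cone. Let $\mathcal G$ be the Dirichlet Green function of the cone. By Donsker's theorem and dominated convergence, as $\varepsilon\to0$ and then $\kappa\to0$, the quantity $\varepsilon^5G_w(e^{-\varepsilon a},e^{-\varepsilon b},e^{-\varepsilon^2\kappa})$ tends to a positive multiple of
$$I(a,b)=\iint e^{-a\cdot p-b\cdot q}\,\mathcal G(p,q)\,dp\,dq.$$
The same holds for all derivatives in $a$. By (D1) and (D2), applied to $\sum a_i\partial/\partial a_i$, the function $f(s)=e^{5s/2}I(e^sa,b)$ has finite size for $d/ds$.

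For imaginary $\zeta$, the Green operator maps $r^{-5/2-\zeta}m_j(\omega)$ to $r^{-1/2-\zeta}m_j(\omega)/(\mu_j^2-\zeta^2)$. Hence
$$\int_\R e^{\zeta s}f(s)\,ds=\Gamma(\tfrac52+\zeta)\Gamma(\tfrac52-\zeta)\sum_j\frac{\int_T(a\cdot\omega)^{-5/2-\zeta}m_j\ \int_T(b\cdot\omega)^{-5/2+\zeta}m_j}{\mu_j^2-\zeta^2}.$$
The right side is meromorphic on $\C$ and decays exponentially in vertical strips. Shifting the contour in the inversion formula gives an asymptotic expansion $f\sim\sum c_\mu(s)e^{-\mu s}$ as $s\to+\infty$, where $\mu$ runs over the positive poles. This expansion can be differentiated termwise, so it has finite size as a formal series.

It remains to choose $a,b$ so that every $\mu_j\notin\frac52+\N$ is a pole. For real $k\notin\N$, the map that sends $m$ to the function $b\mapsto\int_T(b\cdot\omega)^km$ is injective. Indeed, if this function vanishes, differentiation shows that $(b\cdot\omega)^km$ is orthogonal to all polynomials in $\omega/(b\cdot\omega)$. So each of the residues in question is a nonzero analytic function of $(a,b)$, and almost every $(a,b)$ is suitable.
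\end{proof}

The next result is proved in Section~\ref{sec:eigen}.

\begin{prop}\label{prop:eigen}
There are an integer $\ell\geq1$ and a constant $c>0$ with the following property. For every large integer $n$, with $\nu=n+1/\ell$, some eigenvalue satisfies
$$e^{-n^{12}}<|\lambda_j-\nu(\nu+1)|\leq e^{-cn}.$$
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:graphs} for trees]
With $j$ as in Proposition~\ref{prop:eigen}, put $\eta_n=\mu_j-\nu-\frac12$. Then $e^{-n^{13}}\leq|\eta_n|\leq e^{-cn}$, and in particular $\mu_j\notin\frac52+\N$. Suppose that the model is tame. By Lemma~\ref{lem:exponents}, the $\eta_n$ are integral combinations of $r$ fixed reals with coefficients $O(n)$.

Put $n_i=n^{14^i}$ for $0\leq i\leq r$. By Cramer's rule there is a nontrivial relation $\sum k_i\eta_{n_i}=0$ with integers $k_i=n^{O(1)}$. If $i$ is the first index with $k_i\neq0$, then
$$\exp(-n_i^{13})\leq n^{O(1)}\exp(-cn_i^{14}).$$
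This is false for large $n$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:eigen}}\label{sec:eigen}

The upper bound comes from Gaussian beams. For the lower bound we integrate by parts against rotation fields. This device is due to Taubes and Wu \cite{TW}. Chen and He \cite{CH} used it to bound the multiplicities of two-valued eigenfunctions on the sphere, and what we need is a quantitative form of such a bound. Below, $C$ and $c$ denote positive constants independent of $n$.

\medskip\noindent\emph{Step 1: unfolding.} The reflections in the sides of $T$ generate $W=\mathfrak S_4$. Two edges of the tree give an angle $\pi/2$ if they are disjoint, $\pi/3$ if they form a directed path, and $2\pi/3$ otherwise. So $T$ has one, two or three obtuse vertices.

The stabilizer of $T$ in $W\times\{\pm1\}$ permutes the obtuse vertices transitively. Indeed, there are several of them in only two cases. For a star whose edges all point inwards or all outwards, permute the leaves. For the alternating path $1\to2\leftarrow3\to4$, use $\xi_i\mapsto-\xi_{5-i}$.

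Glue the triangles $gT$, $g\in W$, along their sides according to the reflections. We get a connected surface $\Sigma$ and a $W$-equivariant branched covering $\Sigma\to\mathbb S^2$. Its degree is the number of Weyl chambers in $T$, which is at least $2$. Its ramification points are the images of the obtuse vertices, and they have order $2$. The Dirichlet eigenfunctions of $T$ are the $W$-antisymmetric eigenfunctions of finite energy on $\Sigma$.

We shall use the following estimate.
\begin{itemize}
\item[(A)] Let $f$ be a combination of eigenfunctions with eigenvalues at most $2n^2$. On a fixed compact set without ramification points, $f$ extends holomorphically to a fixed complex neighbourhood, where it is bounded by $e^{Cn}\|f\|_{L^2}$.
\end{itemize}
It follows from the interior estimates for the harmonic function $\sum r^{\nu_i}f_i$, where $f_i$ is the component of $f$ with eigenvalue $\nu_i(\nu_i+1)$.

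\medskip\noindent\emph{Step 2: four quasimodes.} Take a great circle that avoids the branch values, with latitude $\vartheta$ and longitude $\phi$. The preimage of a thin band around it is a union of bands. Let $\ell$ be the largest of their degrees, and put $\nu=n+1/\ell$ and $\lambda=\nu(\nu+1)$.

Consider $\chi(\vartheta)\cos^\nu\vartheta\,\cos\nu\phi$, where $\chi$ is a cutoff equal to $1$ near $0$. If $\ell\geq2$, place this function on a band of degree $\ell$. If $\ell=1$, place it on one band and its negative on another. We get a function $v$ whose sum over each fibre is zero and which satisfies $\|(\Delta+\lambda)v\|\leq e^{-3cn}\|v\|$.

Do this for four nearby circles whose $96$ images under $W$ are distinct, and antisymmetrize. Normalized beams on distinct circles are asymptotically orthogonal. So we obtain a four-dimensional real space $V$ of antisymmetric functions with zero fibre sums, on which $\|(\Delta+\lambda)v\|\leq e^{-2cn}\|v\|$.

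Let $\Pi$ be the spectral projection of $-\Delta$ on $[\lambda-e^{-cn},\lambda+e^{-cn}]$. Then $\|v-\Pi v\|\leq e^{-cn}\|v\|$ on $V$. The elements of $\Pi V$ also have zero fibre sums, because pullbacks of spherical harmonics are eigenfunctions.

Put $\delta=e^{-n^{12}}$. We assume, for a contradiction, that every $\lambda_j$ in this interval satisfies $|\lambda_j-\lambda|\leq\delta$.

\medskip\noindent\emph{Step 3: local expansions.} At an obtuse vertex take a stereographic coordinate $z$ in which $T$ is locally $0<\arg z<2\pi/3$. Transport it to the other ramification points by the symmetries of Step~1. For $m\in\frac12\Z$ not a negative integer, put
$$e_m=z^mF_m,\qquad F_m=\sum_{k\geq0}\Big(\frac{z\bar z}{1+z\bar z}\Big)^k\ \prod_{i=0}^{k-1}\frac{i(i+1)-\lambda}{(i+1)(i+1+m)}.$$
This is the separated solution of $(\Delta+\lambda)e=0$ with leading term $z^m$. An eigenfunction of $T$ with eigenvalue $\lambda_j$ expands as $\sum c_m\operatorname{Im}e_m$, with $\lambda_j$ in place of $\lambda$, where $m$ runs over $\frac32\Z_{>0}$.

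Let $m\geq0$, and let the parameter in $F_m$ be any complex number of modulus at most $2n^2$. For small independent complex values of $z,\bar z$, we have $|F_m|\leq2\prod_{i\geq1}(1+2n^2/i^2)\leq e^{Cn}$. The ratio of consecutive terms also shows that $|F_m|\geq\frac12$ when $|z|\leq C^{-1}\min(1,\sqrt{m+1}/n)$. Integrating over this last disc gives $|c_m|\leq C^me^{n^2}$ for a normalized eigenfunction.

For $f\in\Pi V$, define $c_m$ as the sum of the coefficients $c_m$ of its $O(n^2)$ spectral components. Since $\dim\Pi V=4$, we can choose $f\in\Pi V$ of norm $1$ such that
$$c_{3/2}=0\quad\text{at every obtuse vertex.}$$
Put $f^0=\sum c_m\operatorname{Im}e_m$, now with the parameter $\lambda$ itself. Fix $\rho>0$ small enough. For $|z|\leq2\rho$, the $m$th term of $f^0$ is bounded by $2^{-m}e^{3n^2}$. By Cauchy's estimate in the parameter, $f-f^0=O(\delta e^{3n^2})$ on a fixed complex neighbourhood of the circle $|z|=\rho$.

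The \emph{singular part} of $f^0$ is the sum of the terms with $m$ in $\mathcal M=\{\frac32,\frac92,\frac{15}2,\dots\}$. For $m\in\mathcal M$, let $\gamma_m\geq0$ be defined by $\gamma_m^2=\sum c_m^2$, the sum being over the obtuse vertices.

\medskip\noindent\emph{Step 4: a quadratic inequality.} Put $K=n^3$. We claim that, for $m\in\mathcal M$ with $\frac92\leq m\leq K$,
\begin{equation}\label{eq:quad}
\gamma_m^2\leq e^{n^4}\big(\delta+\max\gamma_{m'}\gamma_{m''}\big).
\end{equation}
The maximum is over the pairs $(m',m'')\neq(m,m)$ in $\mathcal M^2$ with $m'+m''\leq2m$.

The complexified rotation fields are spanned by $L_-=\partial_z+\bar z^2\partial_{\bar z}$, $L_+=\overline{L_-}$ and $L_0=z\partial_z-\bar z\partial_{\bar z}$. They commute with $\Delta$. Comparing leading terms gives, for $k\in\frac12+\Z$,
\begin{equation}\label{eq:ladder}
L_-e_k=ke_{k-1},\qquad L_0e_k=ke_k,\qquad L_+e_k=\frac{k(k+1)-\lambda}{k+1}\,e_{k+1}.
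\end{equation}

Let $J_1,J_2,J_3$ be the rotation fields about the three axes of order two of $W$. The group $W$ acts on their span as the rotation group of the cube, and $-1$ acts trivially. So the symmetrizations $D_6,D_9$ of the polynomials
$$J_1^2J_2^2J_3^2,\qquad J_1J_2J_3(J_1^2-J_2^2)(J_2^2-J_3^2)(J_3^2-J_1^2)$$
are real differential operators that commute with $\Delta$ and with $W\times\{\pm1\}$.

The obtuse vertices lie on axes of order three. Hence the coefficient of $L_-^k$ in $D_k$ is a nonzero multiple of the value of the corresponding polynomial at $(1,e^{2\pi i/3},e^{4\pi i/3})$, and this value is nonzero. The coefficient is real, because complex conjugation and the reflection $z\mapsto\bar z$ both fix $D_k$ and exchange $L_-$ with $L_+$.

Let $U=D_9D_6^{(2m-9)/6}$, an operator of order $2m$. For two functions near a ramification point, let $[g_1,g_2]$ be the integral of $g_1\partial_{\mathbf n}g_2-g_2\partial_{\mathbf n}g_1$ over the circle $|z|=\rho$ of $\Sigma$. Green's formula on the complement of the discs $|z|<\rho$ gives
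$$\Big|\sum[f,Uf]\Big|=\Big|\int f\cdot U(\Delta+\lambda)f-Uf\cdot(\Delta+\lambda)f\Big|\leq\delta e^{Cn^3\log n},$$
where the sum is over the ramification points. We have used (A), Cauchy's estimates and $\|(\Delta+\lambda)f\|\leq\delta$. By Step~3, the same bound holds with $f^0$ in place of $f$.

For solutions of $(\Delta+\lambda)g=0$, the bracket does not depend on the radius. The terms of $f^0$ with integral $m$ form a smooth solution on a disc of the sphere. They do not contribute to $[f^0,Uf^0]$, by Green's formula on this disc and by parity under $\arg z\mapsto\arg z+2\pi$. For $k,k'\in\frac12+\Z$ we have $[e_k,\bar e_{k'}]=0$. Moreover $[e_k,e_{k'}]$ equals $-8\pi k$ if $k'=-k$, and $0$ otherwise. By \eqref{eq:ladder},
$$[f^0,Uf^0]=\sum_{\substack{m',m''\in\mathcal M\\ m'+m''\leq2m}}\kappa_{m',m''}\,c_{m'}c_{m''},\qquad|\kappa_{m',m''}|\leq e^{Cn^3\log n}.$$
The coefficients $\kappa_{m',m''}$ are the same at all the ramification points. Only the term $L_-^{2m}$ of $U$ can send $e_m$ to $e_{-m}$. So $\kappa_{m,m}$ is $4\pi m\prod_{i=0}^{2m-1}(m-i)$ times the coefficient of $L_-^{2m}$ in $U$, and $|\kappa_{m,m}|\geq C^{-m}$. This proves \eqref{eq:quad}.

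\medskip\noindent\emph{Step 5: the singular parts are small.} Put $\psi(m)=n^5\max(K-m,0)^2$. Let $\Theta$ be the maximum of $\gamma_me^{\psi(m)}$ over $m\in\mathcal M$ with $m\leq2K$, and let $m$ attain it. We show that $\Theta\leq e^{n^4}$.

This is clear if $m=\frac32$, and it follows from Step~3 if $m>K$. Otherwise, in each pair of \eqref{eq:quad} one index is at most $m-3$. Since $\psi$ is nonincreasing and convex, and quadratic up to $K$, we get $\psi(m')+\psi(m'')\geq2\psi(m)+n^5$. Hence $\gamma_{m'}\gamma_{m''}\leq e^{-n^5}\gamma_m^2$. Then \eqref{eq:quad} gives $\gamma_m^2\leq2e^{n^4}\delta$. As $\psi\leq n^{11}$, we get $\Theta\leq1$.

Consequently $\gamma_m\leq e^{n^4-n^5}$ for all $m\in\mathcal M$ with $m\leq K-1$. With the bound $2^{-m}e^{3n^2}$ for the other terms, we conclude that the two branches of $f$ differ by at most $e^{-n^3/2}$ near each circle $|z|=\rho$.

\medskip\noindent\emph{Step 6: conclusion.} Fix a small closed disc $B\subset\mathbb S^2$ without branch values. Consider a loop that goes from $B$ to a branch value, turns once around it and comes back. It permutes the branches of $f$ over $B$. The difference between a branch and its image is either zero or continues along the path to one of the differences of Step~5. By (A) and the two-constants theorem, it is $O(e^{-cn^3})$ on $B$.

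Finitely many such loops generate the monodromy group, which is transitive because $\Sigma$ is connected. So all the branches of $f$ over $B$ agree up to $O(e^{-cn^3})$. Their sum is zero, hence each of them is $O(e^{-cn^3})$.

Finitely many discs $B$ cover the bands of Step~2. So $f$ tends to $0$ uniformly on the supports of the elements of $V$. But $f$ has norm $1$ and lies within $O(e^{-cn})$ of an element of $V$. This contradiction proves Proposition~\ref{prop:eigen}, and with it Proposition~\ref{prop:graphs}.\qed

\section{Differential transcendence: main result}\label{sec5}

\subsection{The structure of tame models}

\begin{prop}\label{prop:structure}
A tame model is classical.
\end{prop}

\begin{proof}
Take a family of pairwise incomparable coordinates. Join two of them when they are linked. We show that the connected components are pairwise nested blocks.

A coordinate that is linked to another one has two nonzero values; we call the corresponding level sets its \emph{classes}. We say that $\alpha$ is \emph{inside} $\gamma$ if $\gamma$ is a nonzero constant on the support of $\alpha$. By Proposition~\ref{prop:pairs}, two coordinates of the family are linked, or have disjoint supports, or one is inside the other.

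\emph{(a) Two distinct coordinates $\alpha,\gamma$ linked to the same $\beta$ have disjoint supports.} Each of them has one class in common with $\beta$ and one class outside the support of $\beta$. So neither is inside the other. Hence the classes of $\alpha,\beta,\gamma$ are pairwise equal or disjoint. Up to scaling and to repeated or zero steps, these three coordinates form the ballot model of a connected simple graph with three edges. By Lemma~\ref{lem:tame} and Proposition~\ref{prop:graphs}, this graph is a directed path, with $\beta$ as its middle edge.

\emph{(b) If $\alpha$ is inside $\gamma$, and $\alpha'$ is linked to $\alpha$ but not to $\gamma$, then $\alpha'$ is inside $\gamma$.} Indeed, $\alpha'$ is not constant on the support of $\alpha$, which is contained in that of $\gamma$.

Suppose that $\alpha$ is inside $\gamma$ and that both lie in the same component. Applying (b) along a shortest path from $\alpha$ to $\gamma$, we find a coordinate at distance two from $\gamma$ that is inside $\gamma$. This contradicts (a). So in a component with several coordinates the classes are pairwise equal or disjoint, and the component is given by a connected oriented graph.

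If this graph has two edges, the component is a MacMahon or a Kreweras block. If it has more, every connected subgraph with three edges is a directed path. The graph is then a directed path or a directed cycle, and Proposition~\ref{prop:graphs} excludes the cycle. Thus every component is a block.

Finally, let $B,B'$ be two components whose supports meet. Up to exchanging them, some $\alpha\in B$ is inside some $\gamma\in B'$. By (b), all the coordinates of $B$ are inside $\gamma$. The constant is the same for all of them, since linked coordinates have intersecting supports. So the support of $B$ lies in one nonzero level set of $\gamma$. All the coordinates of $B'$ are constant on this level set. Hence $B$ and $B'$ are nested.
\end{proof}

\subsection{Proof of the Main Theorem}

Proposition~\ref{prop:holo} shows that (1) implies (2), and (2) obviously implies (3). If (3) holds, the model is tame by Lemma~\ref{lem:tame}, hence classical by Proposition~\ref{prop:structure}.\qed

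\begin{cor}\label{cor:ballot}
Consider the ballot model of a connected simple oriented graph, with any positive weights. If the graph is a directed path or has at most two edges, then $G_w$ is holonomic. In all other cases $G_w$ is differentially transcendental.
\end{cor}

\begin{proof}
The number of steps of each kind is a linear function of $q-p$ and $n$. So a change of positive weights amounts to a rescaling of $u,x,t$, and we may take algebraically independent weights. The coordinates are pairwise incomparable, and two edges with a common vertex cannot lie in distinct nested blocks. So the model is classical exactly when its coordinates form a single block.
\end{proof}

For a star with $d\geq3$ outgoing edges, this is the Kreweras model with steps $(1,\dots,1)$ and $-e_1,\dots,-e_d$. Its series $G_w$ is differentially transcendental, although its group is finite.

\end{document}
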